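\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\dirac}{{\mathbf D}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\inv}[1]{\widehat{#1}}
\newcommand{\scl}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}

\title[Solvability of the spin integral equation]
{A short proof of solvability for the spin integral equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Ros\'en's spin integral equation is uniquely
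solvable in $L_2$ on every strongly Lipschitz surface, for all non-zero wave
numbers in the closed upper half plane, and that it solves the perfect
conductor, sound-soft and sound-hard scattering problems. After
multiplication by an explicit matrix function, the operator is coercive up
to a compact term, so the Fredholm alternative applies to it directly.
The Maxwell and Helmholtz constraints are recovered by counting degrees of
multivectors, with no use of boundary values of derivatives of the solution.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the spin integral equation
\begin{equation}\label{eq:spin}
  h(x)-2M(x)\pv\int_{\bd}\Psi_k(y-x)h(y)\,d\sigma(y)=2(1+n(x))g(x),
  \qquad x\in\bd,
\end{equation}
of Ros\'en~\cite{R1}. Here $\Omega\subset\R^3$ is a connected exterior
Lipschitz domain with normal $n$, the functions take values in the complex
Clifford algebra, $\Psi_k$ is the Cauchy kernel of the Dirac equation
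$\dirac F=ikF$, and $M$ is a multiplier built from $n$. The main result of
\cite{R1} is that \eqref{eq:spin} is uniquely solvable in $L_2(\bd)$ whenever
$\im k\ge0$ and $k\ne0$, and that suitable data $g$ produce the solutions of
the Maxwell and Helmholtz scattering problems. We prove all of this from
classical facts about layer potentials.

The known proof goes through an exterior and an auxiliary interior boundary
value problem. Each is a projection restricted to a Hardy subspace, and has
to be shown to be Fredholm of index zero. In \cite{R1} this is taken from the
spectral estimates of Axelsson~\cite{Ax}. The shortest version we know is in
\cite[Sec.~3]{R2}; see also the book \cite{R3}. There the exterior problem is
handled by a Rellich estimate on the Hardy subspace, a companion estimate for
a second restricted projection, a duality between the two, and the method of
continuity. To return from Dirac to Maxwell or Helmholtz, \cite{R1} then shows
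that a field made of first derivatives of the solution solves the homogeneous
problem. This requires its boundary values and its asymptotics at infinity.

We replace all this Fredholm theory by one inequality on the whole of $L_2$.
Let $R_k$ be the singular integral in \eqref{eq:spin}, and put
$J_\theta h=\inv h\theta$, where $\theta$ is a smooth vector field transversal
to $\bd$. Both $R_k$ and $J_\theta R_k$ are skew-adjoint modulo compact
operators, and a pointwise computation then gives
\begin{equation}\label{eq:garding}
  \re\big((I+J_\theta)(M^{-1}-R_k)\big)\ge (2-\sqrt2)I-K,
  \qquad K\text{ compact}.
\end{equation}
So it is enough to prove uniqueness. For the constraints, we note that the
sound-soft, Maxwell and sound-hard fields are the Dirac solutions with only
two adjacent degrees. A count of degrees shows that the corresponding
densities form an invariant subspace, and a Neumann series treats the three
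cases at once.

Several ingredients are borrowed. Right multiplication by $\theta$ is the
Rellich multiplier of McIntosh and Mitrea~\cite{McMi} and of \cite{Ax}.
Combining the skew-adjointness of the Riesz kernel with a transversal field
goes back to Calder\'on~\cite{Ca}, and it underlies the coercive equations for
the Laplacian of Chandler-Wilde and Spence~\cite{CS}. The real spectral
parameter in Section~\ref{sec:constr} is used as by Escauriaza, Fabes and
Verchota~\cite{EFV}, and \cite{Ax} has an invariance principle related to ours,
proved there by commuting a derivative with the boundary operators. Our
uniqueness argument is essentially that of \cite{R1}. What we have not found
in the literature is \eqref{eq:garding} and the degree argument.

Section~\ref{sec:statement} contains the notation and the theorem, and
Section~\ref{sec:cauchy} what we need about Cauchy integrals. Invertibility is
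proved in Section~\ref{sec:wp} and the constraints in
Section~\ref{sec:constr}. In Section~\ref{sec:further} we deduce the $L_p$ and
H\"older results for smooth surfaces, and the convergence of Galerkin methods.

\section{The spin integral equation}\label{sec:statement}

Let $\Omega^+\subset\R^3$ be a bounded open set which near each boundary point
is the region on one side of a Lipschitz graph. We assume that
$\Omega=\Omega^-=\R^3\setminus\overline{\Omega^+}$ is connected. The unit
normal $n$ points into $\Omega$, surface measure is $\sigma$, and
$\omega=x/|x|$. Unless we say otherwise,
$$
  \im k\ge0\quad\text{and}\quad k\ne0 .
$$

\subsection{The algebra}

We give $\wedge\C^3$ its usual hermitian inner product $(\cdot,\cdot)$ and the
Clifford product with $e_le_m+e_me_l=2\delta_{lm}$. The part of degree $j$ of
a multivector $w$ is $w_j$. Write $w=\alpha+a+*b+*\beta$, with scalars
$\alpha,\beta$ and vectors $a,b$, where $*$ is multiplication by the central
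element $e_1e_2e_3$. For a vector $v$ we have
\begin{equation}\label{eq:prod}
  vw=v\cdot a+(v\alpha-v\times b)+*(v\times a+v\beta)+*(v\cdot b).
\end{equation}
The involution $\inv w=\sum_j(-1)^jw_j$ is a complex linear automorphism.
The product $vw$ is the sum of $v\wedge w=\frac12(vw+\inv wv)$, which raises
degrees by one, and $\frac12(vw-\inv wv)$, which lowers them by one. The
involution is self-adjoint, and so are left and right multiplication by a real
vector. We write $\dirac F=\sum_l e_l\partial_lF$ and
$dF=\sum_l e_l\wedge\partial_lF$.

Let $\mH=L_2(\bd;\wedge\C^3)$, with inner product $\scl\cdot\cdot$. For
$h\in\mH$ and a bounded real vector field $v$, put
$$
  Sh=nh,\qquad Nh=n\inv hn,\qquad J_vh=\inv hv,\qquad M=I+N+J_n .
$$
Then $S$ and $N$ are self-adjoint, $J_v$ is skew-adjoint, and
$$
  S^2=N^2=I,\qquad SN=-NS=J_n .
$$
The orthogonal projections $N^\pm=\frac12(I\pm N)$ give the tangential and
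normal parts, and $S$ swaps their ranges. We have $nN^+h=n\wedge h$ and
$N^+(\alpha+a+*b+*\beta)=\alpha+a_T+*b_N$, where $b_N=(b\cdot n)n$ and
$a_T=a-a_N$.

Let $\Phi_k(x)=-e^{ik|x|}/(4\pi|x|)$ and $\Psi_k=\nabla\Phi_k-ik\Phi_k$. For
$h\in\mH$ define
\begin{align*}
  R_kh(x)&=2\pv\int_\bd\Psi_k(y-x)h(y)\,d\sigma(y), && x\in\bd,\\
  U_kh(x)&=-\int_\bd\Psi_k(y-x)h(y)\,d\sigma(y)
          =(\dirac+ik)(\Phi_k*h\sigma)(x), && x\notin\bd .
\end{align*}
Equation \eqref{eq:spin} is thus $(I-MR_k)h=2(I+S)g$.

\subsection{The scattering problems}

We call a smooth function in $\Omega^\pm$ \emph{regular} if its non-tangential
maximal function, taken over truncated cones, is in $L_2(\bd)$ and it has
non-tangential limits almost everywhere. Boundary values are always such
limits. We call $F$ \emph{radiating} if $(\omega-1)F$ is
\begin{equation}\label{eq:rad}
  o(|x|^{-1}e^{\im k|x|}),\qquad\text{uniformly as }|x|\to\infty .
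\end{equation}

(D) In the Dirac problem we are given $g\in N^+\mH$, and seek a regular
radiating solution of $\dirac F=ikF$ in $\Omega$ with $N^+(F|_\bd)=g$.

(M) In the Maxwell problem we seek regular solutions of $\nabla\times E=ikH$,
$\nabla\times H=-ikE$ in $\Omega$, with $n\times(E+E^0)=0$ on $\bd$, such that
$\omega\times E-H$ and $\omega\times H+E$ satisfy \eqref{eq:rad}.

(H) In the Helmholtz problems we seek a solution of $\Delta u+k^2u=0$ in
$\Omega$, with $u$ and $\nabla u$ regular, such that $\partial_ru-iku$
satisfies \eqref{eq:rad}. On $\bd$ we require $u+u^0=0$ (sound-soft) or
$\partial_n(u+u^0)=0$ (sound-hard).

The incoming fields $E^0,H^0$ and $u^0$ are assumed to satisfy the same
equations and regularity conditions in the part of $\Omega$ near $\bd$. We
number the three problems by $j$, and attach to each a field $F$ and a datum
$g$:
\begin{equation}\label{eq:table}
\begin{array}{llll}
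 j=0, & \text{sound-soft:} & F=iku+\nabla u,    & g=-(iku^0+\nabla_Tu^0),\\[2pt]
 j=1, & \text{Maxwell:}    & F=E+*H,            & g=-(E^0_T+*H^0_N),\\[2pt]
 j=2, & \text{sound-hard:} & F=*(\nabla u+iku), & g=-{*}(n\,\partial_nu^0).
\end{array}
\end{equation}
In each row $g=-N^+(F^0|_\bd)$, where $F^0$ is formed from the incoming field
in the same way as $F$.

\subsection{The theorem}

\begin{thm}[Ros\'en]\label{thm:main}
Let $\im k\ge0$ and $k\ne0$.
\begin{enumerate}
\item[(i)] The operator $I-MR_k$ is bounded and invertible on $\mH$.
\item[(ii)] For every $g\in N^+\mH$ the Dirac problem has exactly one solution
$F$. If $h$ solves \eqref{eq:spin}, then $F=U_kh$ in $\Omega$ and
$F|_\bd=nh$.
\item[(iii)] Each of the three scattering problems has exactly one solution.
If $g$ is the datum in \eqref{eq:table}, then the field in {\rm(ii)} is the
field $F$ in \eqref{eq:table} formed from this solution.
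\end{enumerate}
\end{thm}

This contains Theorem~4.3 and Algorithm~2.2 of \cite{R1}. By linearity, the sum
of the sound-soft and sound-hard data gives both acoustic solutions at once,
in different degrees. The formulation with pairs of $2\times2$ matrices is
obtained by applying the algebra isomorphism $\rho$ of \cite{R1}. Under $\rho$,
the involution swaps the two matrices and negates their off-diagonal entries.
(The matrix formula with complex conjugates in \cite[Sec.~2.2]{R1} agrees with
this on real multivectors.)

\section{The Cauchy integral}\label{sec:cauchy}

We use the following three classical results.

(A) \emph{Singular integrals} \cite{CMM,Ve}. The operator $R_0$ is bounded on
$\mH$ and is the strong limit of its truncations. The field $U_0h$ is regular
in $\Omega^\pm$, with boundary values $\frac12(\mp nh-R_0h)$.

(B) \emph{The divergence theorem} holds in $\Omega^+$ and in
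$\Omega\cap\{|x|<r\}$, $r$ large, for smooth vector fields with integrable
divergence, integrable non-tangential maximal function and non-tangential
limits almost everywhere. Regular functions are square integrable near $\bd$.
Both facts come from the approximation of Lipschitz domains in \cite{Ve}.

(C) \emph{Rellich's lemma} \cite[Ch.~9, Lem.~1.2]{Ta2}. If
$k\in\R\setminus\{0\}$, $\Delta u+k^2u=0$ in the connected set $\Omega$, and
$\int_{|x|=r}|u|^2\to0$ as $r\to\infty$, then $u=0$.

Kernels of size $O(|x-y|^{-1})$ give compact operators on $\mH$, and their
potentials are regular and have no jump across $\bd$. Both $\Psi_k-\Psi_0$ and
$\partial_k\Psi_k$ are of this size, locally uniformly in $k\in\C$. Hence
$R_k-R_0$ is compact, $k\mapsto R_k$ is entire, and $U_kh$ is regular with
boundary values $f^\pm$ from $\Omega^\pm$ satisfying
\begin{equation}\label{eq:jump}
  f^--f^+=Sh,\qquad f^-+f^+=-R_kh .
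\end{equation}

If $\dirac F=ikF$, then the vector field with components $(e_lF,F)$ has
divergence $-2\im k\,|F|^2$. So by (B), regular solutions in $\Omega^+$ and
$\Omega$ with boundary values $f^+$ and $f^-$ satisfy
\begin{align}
  \scl{Sf^+}{f^+}&=-2\im k\int_{\Omega^+}|F|^2,\label{eq:in}\\
  \scl{Sf^-}{f^-}&=2\im k\int_{\Omega\cap\{|x|<r\}}|F|^2
     +\int_{|x|=r}(\omega F,F),\label{eq:out}
\end{align}
for large $r$. Here $(\omega F,F)=|F|^2-\frac12|(\omega-1)F|^2$.

\begin{lem}\label{lem:cauchy}
Let $h\in\mH$. Then $U_kh$ is the only regular radiating solution of
$\dirac F=ikF$ in $\R^3\setminus\bd$ with $f^--f^+=Sh$. Moreover
$\scl{Sf^-}{f^-}\ge0$, with equality only if $U_kh=0$ in $\Omega$.
\end{lem}

\begin{proof}
The field $F=U_kh$ is a solution since $(\dirac-ik)(\dirac+ik)=\Delta+k^2$.
Uniformly for $y\in\bd$ we have
$\Psi_k(y-x)=-ik(\omega+1)\Phi_k(y-x)+O(|x|^{-2})$, and
$(\omega-1)(\omega+1)=0$. So $(\omega-1)F=O(|x|^{-2})$. Thus $F$ is radiating,
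and \eqref{eq:out} gives
$$
  \scl{Sf^-}{f^-}=\lim_{r\to\infty}
  \Big(2\im k\int_{\Omega\cap\{|x|<r\}}|F|^2+\int_{|x|=r}|F|^2\Big).
$$
The last assertion follows, directly if $\im k>0$ and from (C) if $k$ is real.

For uniqueness, let $F$ be a regular radiating solution with $f^-=f^+$. By (B)
it is a weak, and hence smooth, solution in all of $\R^3$. By \eqref{eq:in}
and \eqref{eq:out} we have $\int_{|x|=r}(\omega F,F)\le0$, so
$$
  2\int_{|x|=r}|F|^2\le\int_{|x|=r}|(\omega-1)F|^2=o(e^{2r\im k}).
$$
For $|x|<r$, Cauchy's formula in the ball reads
$F(x)=\int_{|y|=r}\Psi_k(y-x)\frac y{|y|}F(y)\,d\sigma(y)$. For fixed $x$ the
kernel has $L_2$ norm $O(e^{-r\im k})$ on the sphere. Letting $r\to\infty$
gives $F(x)=0$.
\end{proof}

\section{Coercivity and well posedness}\label{sec:wp}

\subsection{The G\aa rding inequality}

Glue together the graph directions of $\bd$ by a partition of unity, and
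rescale. This gives a smooth real vector field $\theta$ with
$c:=\theta\cdot n\ge1$ almost everywhere on $\bd$. For an operator $T$ we write
$\re T=\frac12(T+T^*)$.

\begin{prop}\label{prop:fredholm}
Let $P=I-N-J_n$, or let $P=-\lambda J_n$ with $\lambda\ge1$. Then $P-R_k$ is a
Fredholm operator of index zero on $\mH$, for every $k\in\C$.
\end{prop}

\begin{proof}
The kernel $\Psi_0(x)=x/(4\pi|x|^3)$ is an odd real vector field, so
$R_0^*=-R_0$. Since also $J_\theta^*=-J_\theta$ and $\inv{\Psi_0}=-\Psi_0$,
$$
  \re(J_\theta R_0)h(x)=\tfrac12(J_\theta R_0+R_0J_\theta)h(x)
  =\int_\bd\Psi_0(y-x)\inv{h(y)}\big(\theta(y)-\theta(x)\big)\,d\sigma(y).
$$
This kernel is $O(|x-y|^{-1})$. Therefore $K=\re((I+J_\theta)R_k)$ is compact.

Next, $J_\theta J_nh=-hn\theta$ and $J_\theta Nh=nhn\theta$. Right
multiplication by $n\theta$ has real part $\frac12(n\theta+\theta n)=c$, so
$\re(J_\theta J_n)=-cI$ and $\re(J_\theta N)=cS$. Hence
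\begin{align*}
  \re\big((I+J_\theta)(-\lambda J_n)\big)&=\lambda cI\ge I,\\
  \re\big((I+J_\theta)(I-N-J_n)\big)&=(I-N)+c(I-S)\ge2I-(N+S)\ge(2-\sqrt2)I,
\end{align*}
where we used $I-S\ge0$ and $(N+S)^2=2I$. In both cases
$(I+J_\theta)(P-R_k)+K$ is invertible by the Lax--Milgram lemma. The factor
$I+J_\theta$ is invertible since $J_\theta$ is skew-adjoint. So $P-R_k$ is a
compact perturbation of an invertible operator.
\end{proof}

\subsection{The Dirac problem}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)} and {\rm(ii)}]
We have $M=I+(I+S)N$ and $(I+S)N(I+S)=0$. Hence $M^{-1}=I-(I+S)N=I-N-J_n$ and
$M^{-1}(I+S)=I+S$. So $I-MR_k$ is Fredholm of index zero by
Proposition~\ref{prop:fredholm}, and \eqref{eq:spin} is the same as
$(M^{-1}-R_k)h=2(I+S)g$.

Let $f^\pm$ be the boundary values of $U_kh$. Inserting \eqref{eq:jump} and
using $(I+S)NS=-(I+S)N$, we can write this equation as
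$$
  (I-S)f^++(I+S)(2N^+f^--Nf^+-2g)=0 .
$$
The two terms are orthogonal, so both must vanish. If $Sf^+=f^+$, then
$\|f^+\|^2\le0$ by \eqref{eq:in}. Also $I+S$ is injective on $N^+\mH$, which
$S$ maps to $N^-\mH$. Therefore, for $g\in N^+\mH$,
\begin{equation}\label{eq:equiv}
  h\text{ solves \eqref{eq:spin}}\quad\Longleftrightarrow\quad
  f^+=0\ \text{ and }\ N^+f^-=g .
\end{equation}

If $h$ solves \eqref{eq:spin} with $g=0$, then $f^-$ is normal and $Sf^-$ is
tangential, so $\scl{Sf^-}{f^-}=0$. Lemma~\ref{lem:cauchy} gives $f^-=0$, and
so $h=S(f^--f^+)=0$. This proves (i).

By \eqref{eq:equiv}, the solution $h$ of \eqref{eq:spin} yields a solution
$U_kh$ of the Dirac problem with boundary value $nh$. Conversely, let $F$ solve
the Dirac problem, and extend it by zero to $\Omega^+$. By
Lemma~\ref{lem:cauchy} it equals $U_kh$ with $h=nF|_\bd$, and this $h$ solves
\eqref{eq:spin} by \eqref{eq:equiv}. This proves (ii).
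\end{proof}

\section{The Maxwell and Helmholtz constraints}\label{sec:constr}

Fix $j\in\{0,1,2\}$, and let $V$ be the space of multivectors with parts only
in degrees $j$ and $j+1$. By \eqref{eq:prod}, the $V$-valued solutions of
$\dirac F=ikF$ are precisely the fields in row $j$ of \eqref{eq:table}, with
$u$ solving the Helmholtz equation or $E,H$ solving Maxwell's equations. We
call $g=g_j+g_{j+1}\in N^+\mH$ \emph{compatible} if
\begin{equation}\label{eq:comp}
  d(ng_j\,\sigma)+ik\,ng_{j+1}\,\sigma=0
\end{equation}
as distributions on $\R^3$. For $j=1$ this is the weak form of
$\nabla_T\times E_T=ikH_N$.

\begin{lem}\label{lem:comp}
If $F$ is a regular $V$-valued solution of $\dirac F=ikF$ in $\Omega$ near
$\bd$, then $g=N^+(F|_\bd)$ is compatible.
\end{lem}

\begin{proof}
In degrees $j+1$ and $j+2$ the equation says $dF_j=ikF_{j+1}$ and
$dF_{j+1}=0$. Extend $F$ by zero to $\Omega^+$. By (B), we have
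$dF_j=ikF_{j+1}+ng_j\sigma$ and $dF_{j+1}=ng_{j+1}\sigma$ near $\bd$. Now apply
$d$ to the first of these identities.
\end{proof}

\begin{prop}\label{prop:constr}
If $g$ is compatible, then the solution of the Dirac problem is $V$-valued.
\end{prop}

\begin{proof}
Let $C_k=R_kS$, and consider the closed subspace
$$
  X=\{f\in\mH : U_k(nf)\text{ is $V$-valued in }\R^3\setminus\bd\}.
$$
Note that $U_k$ changes degrees by at most one.

\emph{Step 1: $X$ contains $g$ and is invariant under $C_k$ and $N$.}
Since $ng=n\wedge g$ has degrees $j+1$ and $j+2$, the field $U_k(ng)$ has
degrees at least $j$. Its parts of degree $j+2$ and $j+3$ are
$$
  \Phi_k*\big(d(ng_j\sigma)+ik\,ng_{j+1}\sigma\big)
  \qquad\text{and}\qquad \Phi_k*d(ng_{j+1}\sigma).
$$
They vanish by \eqref{eq:comp} and $d^2=0$. So $g\in X$.

Let $f\in X$. By \eqref{eq:jump}, changing the sign of $U_k(nf)$ in $\Omega$
gives a solution with jump $C_kf$. This solution is $U_k(nC_kf)$ by
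Lemma~\ref{lem:cauchy}, so $C_kf\in X$.

Being the jump of $U_k(nf)$, the function $f$ is $V$-valued. So $nN^+f$ has
degrees at least $j+1$, and $nN^-f$ has degrees at most $j$. Hence in
$$
  U_k(nN^+f)=U_k(nf)-U_k(nN^-f)
$$
the left side has degrees at least $j$, and the right side at most $j+1$. Thus
$N^+f\in X$, and so $Nf\in X$.

\emph{Step 2: the case $\im k>0$.}
Let $\lambda\ge1$, and suppose that $(\lambda J_n+R_k)h=0$. Since $J_n$ is
skew-adjoint, \eqref{eq:jump} gives
$$
  0=-\re\scl{R_kh}{h}=\scl{Sf^-}{f^-}-\scl{Sf^+}{f^+}.
$$
By Lemma~\ref{lem:cauchy} and \eqref{eq:in}, $U_kh$ vanishes on both sides of
$\bd$, so $h=0$. By Proposition~\ref{prop:fredholm}, the operator
$\lambda I-NC_k=-N(\lambda J_n+R_k)S$ is therefore invertible for all
$\lambda\ge1$.

For $\phi\perp X$, the function $\scl{(\lambda I-NC_k)^{-1}g}{\phi}$ is real
analytic in $\lambda\ge1$. By Step~1 and the Neumann series it vanishes for
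large $\lambda$, and hence also for $\lambda=1$. So $f=2(I-NC_k)^{-1}g$ lies in
$X$. If $f^\pm$ are the boundary values of $U_k(nf)$, then by \eqref{eq:jump}
$$
  2g=(N-C_k)f=2N^+f^-+2N^-f^+ .
$$
Thus $N^+f^-=g$, and the $V$-valued field $U_k(nf)$ is the solution of the
Dirac problem.

\emph{Step 3: real $k$.}
For $k'=k+i\epsilon$ with $\epsilon>0$, the datum $g'=g_j+(k/k')g_{j+1}$ is
compatible at wave number $k'$. Let $h'=2(I-MR_{k'})^{-1}(I+S)g'$. By Step~2,
$U_{k'}h'$ is $V$-valued in $\Omega$. As $\epsilon\to0$ we have $R_{k'}\to R_k$
in norm, so $h'$ tends to the solution $h$ of \eqref{eq:spin} by
Theorem~\ref{thm:main}(i). Hence $U_{k'}h'\to U_kh$ pointwise in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(iii)}]
The datum $g=-N^+(F^0|_\bd)$ is compatible by Lemma~\ref{lem:comp}. By
Proposition~\ref{prop:constr}, the Dirac solution has the form in row $j$ of
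\eqref{eq:table}. The boundary condition in (M) or (H) is the degree $j$ part
of $N^+(F+F^0)=0$. By \eqref{eq:prod}, the expressions in the radiation
conditions are, up to sign, components of $(\omega-1)F$. So we have a solution
of the scattering problem.

Conversely, let $F$ be formed from any solution of the scattering problem. The
boundary value $N^+(F+F^0)$ is compatible and has no part of degree $j$, so it
vanishes by \eqref{eq:comp}. In particular $n\cdot(H+H^0)=0$ in the Maxwell
case. Uniqueness follows from (ii) once we know that $F$ is radiating.

(M) The remaining components of $(\omega-1)F$ are $\omega\cdot E$ and
$\omega\cdot H$. Up to sign they are the radial parts of $\omega\times H+E$ and
$\omega\times E-H$, so they satisfy \eqref{eq:rad}.

(H) We use the classical Green representation argument; compare \cite{CK}.
Since $*$ is central and unitary, we may take $F=iku+\nabla u$. Then
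$$
  |ku|^2+|\partial_ru|^2=|\partial_ru-iku|^2+(\omega F,F),
$$
so \eqref{eq:out} gives $\int_{|x|=r}|u|^2=O(e^{2r\im k})$. In Green's formula
for $u(x)$ on a shell $r_0<|y|<r$, the outer boundary term
$$
  \int_{|y|=r}\Big(u\,(\partial_r-ik)\Phi_k(y-x)
     -\Phi_k(y-x)\,(\partial_r-ik)u\Big)\,d\sigma(y)
$$
therefore tends to zero by the Cauchy--Schwarz inequality. So $u$ is a sum of
layer potentials on $|y|=r_0$. This gives $\nabla u=iku\,\omega+O(|x|^{-2})$,
and hence $(\omega-1)F=O(|x|^{-2})$.
\end{proof}

\section{Smooth surfaces and Galerkin methods}\label{sec:further}

The other function spaces mentioned in \cite{R1} require no new estimates.

\begin{cor}
If $\bd$ is $C^\infty$, then $I-MR_k$ is invertible on $L_p(\bd)$,
$1<p<\infty$, and on $C^\gamma(\bd)$, $0<\gamma<1$.
\end{cor}

\begin{proof}
On a smooth surface, $I-MR_k$ is a classical pseudodifferential operator of
order zero \cite[Ch.~7]{Ta2}. An operator of this kind which is invertible on
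$L_2$ is elliptic, and its inverse is a pseudodifferential operator of order
zero \cite{Se}. Such operators are bounded on $L_p$ and $C^\gamma$
\cite[Ch.~13]{Ta3}.
\end{proof}

The proof also gives more than invertibility on Lipschitz surfaces. The spin
equation is equivalent to
$$
  (I+J_\theta)(M^{-1}-R_k)h=2(I+J_\theta)(I+S)g,
$$
where the operator is invertible and, by \eqref{eq:garding}, the sum of a
coercive and a compact operator. For such an operator, the Galerkin method
converges for every asymptotically dense sequence of finite dimensional
subspaces \cite[Thm.~1.1]{CS}. Chandler-Wilde and Spence \cite[Sec.~6.2]{CS}
point out the lack of an $L_2$ equation with these two properties, for all
Lipschitz domains and all $k>0$, in the case of the exterior Dirichlet problem
for the Helmholtz equation. The equation above has them, at the price of eight
unknown functions and of using the tangential gradient of the Dirichlet data.

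\end{document}
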